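# General relativity and the U(1)⁵ gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that Lorentzian general relativity, with any matter content and any cosmological constant, is locally equivalent to a theory whose only gravitational variables are five real U(1) gauge fields. The densitized metric is an explicit cubic in the field strengths. It is therefore gauge invariant, and it needs no background, auxiliary field or reality condition. The field equations have the Maxwell form dF = 0, dH = 0. We prove that they are exactly the Einstein equations on an open and generic class of configurations, and that this class locally contains every smooth spacetime. The extra solutions usually met with composite metrics are absent from it. The number five is optimal, since no Lorentzian metric can be built covariantly and algebraically from four or fewer field strengths. Finally, explicit gauge fields are given for the Schwarzschild solution.

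## 1 Introduction.

The electroweak and strong interactions are carried by connections of compact groups, whereas general relativity (GR) is a theory of a metric. It is an old question whether this difference is essential. Mbelek [1] wrote the Einstein-Hilbert Lagrangian as a quadratic expression in the derivatives of the Dirac matrices, and proposed to regard $\gamma_\mu$ as a U(1) gauge field. However, under $\gamma_\mu\to\gamma_\mu+\partial_\mu\chi$ the metric $\tfrac12\{\gamma_\mu,\gamma_\nu\}$ is not invariant, and does not even remain a multiple of the unit matrix. The aim of this paper is to obtain GR from U(1) connections with a truly gauge invariant metric, and to find how many are needed.

In the translational theory [2] and its U(2) variant [3], the metric is made from the potentials, with the help of compensating fields. Partanen and Tulkki [4] use four U(1) symmetries, and recover teleparallel gravity once a further condition ties the tetrad to the gauge field. Smolin's U(1)³ theory [5, 6] is a weak coupling limit of Euclidean gravity. Closest to our work are the connection formulations [8, 9] based on Urbantke's metric [7], and their extension to larger groups [10]. In Lorentzian signature they need complex fields and reality conditions, while the real formulation of [11] has the non compact Lorentz group. We know of no earlier exact formulation of Lorentzian GR with a metric made only of the real field strengths of a compact group.

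The main obstacle is well known. Substituting a metric that contains derivatives into the Einstein-Hilbert action normally produces extra solutions, as in Regge-Teitelboim and mimetic gravity [12, 13, 14]. To remove them we follow the idea of Nash and Gromov [15, 16, 17] of inverting an underdetermined linearized operator by a differential operator, which is also used in control theory [18]. Gromov's theorem on generic linear operators does not apply here, because our coefficients are very special. The inversion is proved directly in section 4.

## 2 GR as a U(1)⁵ gauge theory.

Spacetime is oriented, all fields are smooth, and $c=1$. We write $d^4x=dx\wedge dy\wedge dz\wedge dt$, $e_{xy}=dx\wedge dy$, and so on. Urbantke's symmetric tensor density of three 2-forms is defined by

$$U(\alpha,\beta,\chi)(v,v)\,d^4x=\iota_v\alpha\wedge\iota_v\beta\wedge\chi .\quad (1)$$

It is totally antisymmetric in $\alpha,\beta,\chi$, as one sees by applying $\iota_v$ to the vanishing 5-form $\iota_v\alpha\wedge\beta\wedge\chi$. With $(m_1,m_2)=(dx,dy)$ and $(n_1,n_2)=(dz,dt)$, relation (1) gives

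$$\begin{aligned}
&U(e_{xy},m_a\wedge n_b,m_c\wedge n_d)=\epsilon_{bd}\,m_am_c, &&U(e_{zt},m_a\wedge n_b,m_c\wedge n_d)=\epsilon_{ac}\,n_bn_d,\\
&U(e_{zt},e_{xy},m_a\wedge n_b)=m_an_b, &&U(e_{xz},e_{yz},e_{yt})=dy\,dz,\\
&U(e_{xz},e_{xt},e_{yt})=-dx\,dt .
\end{aligned}\quad (2)$$

Now, let $A^I$, $I=0,\dots,4$, be U(1) connections, and let $F^I=dA^I$. We define the metric by

$$\sqrt{-g}\;g_{\mu\nu}=\Phi_{\mu\nu},\qquad \Phi(F)=U(F^0,F^1,F^2)+U(F^0,F^3,F^4).\quad (3)$$

Thus $g=(-\det\Phi)^{-1/6}\Phi$. The configurations considered are those for which $\Phi$ has signature $(+++-)$. This open condition is not empty, since

$$F_*=(e_{xy}+e_{zt},\;\; e_{xz},\;\; e_{xt}+e_{yz},\;\; e_{yz}-e_{xt},\;\; e_{yt})\quad (4)$$

gives $\Phi(F_*)=dx^2+dy^2+dz^2-dt^2=\eta$. The action reads

$$S[A,\psi]=\frac1{16\pi G}\int (R-2\Lambda)\sqrt{-g}\,d^4x+S_m[g,\psi],\qquad g=g(F),\quad (5)$$

where the matter fields $\psi$ are neutral under U(1)⁵.[^1]

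Let us vary the connections. We set

$$\mathcal G^{\mu\nu}=G^{\mu\nu}+\Lambda g^{\mu\nu}-8\pi G\,T^{\mu\nu},\qquad E^{\mu\nu}=\mathcal G^{\mu\nu}-\tfrac16 g^{\mu\nu}\mathcal G^\alpha{}_\alpha .\quad (6)$$

Then $16\pi G\,\delta S=-\int E\cdot\delta\Phi\,d^4x$, and $E=0$ if and only if the Einstein equations $\mathcal G^{\mu\nu}=0$ hold. The variation of $\Phi$ under $\delta A=a$ is $Pa=\Phi'(F)\,da$.

For any symmetric $E$ and any 2-form $\alpha$, put $X\alpha=E^{\mu\nu}\iota_\mu F^0\wedge\iota_\nu\alpha$. This is the natural action of the traceless matrix $X^\nu{}_\rho=E^{\mu\nu}F^0_{\mu\rho}$. Hence $X\alpha\wedge\beta=-\alpha\wedge X\beta$, and moreover $XF^0=0$. One gets $E\cdot\delta\Phi\,d^4x=H_I\wedge\delta F^I$, with

$$\begin{aligned}&H_0=E^{\mu\nu}(\iota_\mu F^1\wedge\iota_\nu F^2+\iota_\mu F^3\wedge\iota_\nu F^4),\\ &H_1=-XF^2,\quad H_2=XF^1,\quad H_3=-XF^4,\quad H_4=XF^3.\end{aligned}\quad (7)$$

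Therefore, the gravitational field equations are

$$\mathcal LE:=(dH_0,\dots,dH_4)=0,\quad (8)$$

where $\mathcal L=-P^*$ and the star denotes the formal adjoint. They look much weaker than $E=0$. Our result is the following.

**Theorem.** *There are a nonzero homogeneous polynomial $\Delta$ in the components of $F$ and finitely many of their derivatives, and a linear differential operator $\mathcal N$ with coefficients polynomial in such variables, such that*

$$\Delta\,E=\mathcal N(\mathcal LE)\quad (9)$$

*for all closed $F$ and all symmetric $E$. Call $F$ regular at a point if $\Delta\neq0$ there in some oriented chart. One can choose $\Delta$ so that the following statements hold.*

*(i) If the regular points are dense,[^2] equations (8) are equivalent to the Einstein equations.*

*(ii) Every smooth Lorentzian metric is, near any point, the metric (3) of an everywhere regular configuration.*

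*(iii) Near a regular point of a solution, the linearized solutions modulo gauge transformations are exactly those of linearized GR.*

*Moreover, (iv) no Lorentzian metric is a covariant pointwise function of four or fewer unconstrained field strengths.*

## 3 The minimal number of gauge fields.

Suppose that a Lorentzian metric $g(F)$ is defined on a nonempty open SL(4, R)-invariant set of $N$-tuples of 2-forms, and is equivariant under this group. Suppose also that $N\le4$. By adding unused forms we may take $N=4$.

The wedge product has signature (3, 3) on 2-forms. Choose $F$ in the open set with an invertible Gram matrix. The orthogonal complement of the four forms is then a nondegenerate plane. The generator of its rotations, or of its boosts, belongs to $\mathfrak{so}(3,3)\cong\mathfrak{sl}(4,\mathbb R)$ and annihilates the four forms. Its eigenvalues on 2-forms are $(\lambda,-\lambda,0,0,0,0)$ with $\lambda\ne0$. These are the pairwise sums of its eigenvalues on covectors, which must therefore be

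$$(\lambda/2,\ \lambda/2,\ -\lambda/2,\ -\lambda/2).\quad (10)$$

By equivariance, this generator preserves $g(F)$. But a Lorentz generator has eigenvalues $(\pm p,\pm iq)$ with $p,q$ real, so it has no double nonzero eigenvalue. This contradiction proves (iv). The argument applies equally to non abelian groups of dimension at most four.

Let us notice that derivatives cannot help when $N\le3$. The $k$-jet of a closed 2-form has $3k^4/24+O(k^3)$ independent components, against $10k^4/24+O(k^3)$ for a metric. Hence, for large $k$, any smooth formula of finite order in $N\le3$ field strengths reaches only a set of measure zero of $k$-jets of metrics. The same count applies to a single vector field, even without gauge invariance.

## 4 Integrability conditions and the removal of the extra solutions.

We now prove (9). Symbols are obtained by replacing $\partial_\mu$ with a complex covector $\xi_\mu$. The symbol of $P$ is $\sigma(\xi)b=\Phi'(F)(\xi\wedge b)$.

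We work with values of $F$ close to $F_*$. The five forms then span a hyperplane $W$, whose wedge-orthogonal line is spanned by a form $\theta$. At $F_*$ one has $\theta=e_{xy}-e_{zt}$, so both $\theta$ and $F^0$ are nondegenerate. For $\xi\neq0$ we define the vectors $u,v$ by $\iota_u\theta=\iota_vF^0=\xi$. The space $\Pi$ of forms $\xi\wedge\alpha$ is three-dimensional and equal to its own orthogonal.

### 4.1 The symbol.

Suppose that $\xi\wedge XF^i=0$ for $i=1,\dots,4$, that is, $XW\subset\Pi$. Then the skew form $\Omega(\alpha,\beta)=X\alpha\wedge\beta$ vanishes on $W\times\Pi$.

Since $\theta\notin\Pi$, there is a form $p\in\Pi$ outside $W$. Every element of $\Pi$ is a multiple of $p$ plus an element of $W$, so $\Omega(p,\Pi)=0$ as well. Thus $\Pi$ lies in the kernel of $\Omega$, and so does $F^0$. Consequently $\Omega$ descends to a two-dimensional quotient, and is unique up to a factor.

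The map $E\mapsto\Omega$ is injective, and $E=v\otimes v$ is a solution, because it gives $X\alpha=\xi\wedge\iota_v\alpha$. Hence $E$ is a multiple of $v\otimes v$. For this tensor, (1) and (7) give

$$\xi\wedge H_0=\Phi(v,v)\,\iota_vd^4x .\quad (11)$$

Therefore, the symbol of $\mathcal L$ is injective, and $\sigma(\xi)$ is onto, exactly when $\Phi(v,v)\ne0$. Otherwise the kernel of the symbol of $\mathcal L$ is spanned by $v\otimes v$.

### 4.2 An integrability condition.

The form $\xi\wedge\alpha$ lies in $W$ if and only if $\alpha(u)=0$. Hence, as $Y$ runs over the constant 2-forms,

$$\beta=\xi\wedge\alpha=w_IF^I,\qquad \alpha=\iota_uY,\quad (12)$$

runs over the plane $\Pi\cap W$. Here $\alpha$ is linear and $w_I$ is quadratic in $\xi$, with coefficients rational in $F$. Replacing $\xi$ with $\partial$ and keeping these coefficients on the left, we define

$$\mathcal C_YE=\sum_{i=1}^4(w_i\alpha)(\partial)\wedge d(XF^i).\quad (13)$$

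This is a differential consequence of (8). Its fourth order symbol is $-\beta\wedge X\beta=0$, so it has order at most three. Let $c_Y(\xi)$ be its third order symbol.

To evaluate it, use Darboux coordinates for $F^0$. For a function $\phi$, let $\iota_VF^0=d\phi$, and take the tensor $E$ for which $X^\nu{}_\rho=\partial_\rho V^\nu$. This $E$ is symmetric, and it is of second order in $\phi$ with symbol $v\otimes v$. Now $XF^i=L_VF^i-V^\nu\partial_\nu F^i$, where $L_V$ is the Lie derivative. Since $F^i$ is closed,

$$d(XF^i)=-dV^\nu\wedge\partial_\nu F^i .\quad (14)$$

This expression is only of second order in $\phi$, with symbol $-\xi\wedge\partial_vF^i$. We insert it in (13) and compare the fifth order terms in $\phi$. Writing $F^I\wedge F^J=Q^{IJ}d^4x$, we get

$$c_Y(\xi)(v\otimes v)=\tfrac12\,w_Iw_J\,(\partial_vQ^{IJ})\,d^4x .\quad (15)$$

This holds in any coordinates, because $w_Iw_JQ^{IJ}=0$.

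We say that a 1-jet of $F$ is *of finite type* if there is no complex $v\ne0$ such that $\Phi(v,v)=0$ and (15) vanishes for all $Y$. The joint symbol of $\mathcal L$ and the $\mathcal C_Y$ is then injective for every complex $\xi\ne0$. Finitely many $Y$ suffice, since (15) is quadratic in $Y$. The condition is covariant, and it is open by compactness of $\mathbb{CP}^3$.

Such jets exist with the value $F_*$. Indeed, fix $v\ne0$. The equation $dF=0$ leaves $\partial_vF$ arbitrary, as one sees in coordinates where $v=\partial_1$. Since the $F^I$ are independent, $\partial_vQ^{IJ}$ is an arbitrary symmetric matrix. Its vanishing on $\Pi\cap W$ thus imposes three independent linear conditions on $\partial F$. The null directions $v$ form a variety of dimension two. Hence the excluded values of $\partial F$ lie in a proper algebraic subset, which cannot contain all real values.

Finally, by passing to normal coordinates we obtain a 1-jet of finite type with $F(0)=F_*$ and $\Phi=\eta+O(|x|^2)$.

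### 4.3 The second variation.

At $F_*$, consider the variations

$$\begin{aligned}&f_1=(0,0,e_{xz},0,0),&&f_2=(0,e_{xt},0,0,e_{xt}),\\ &f_3=(e_{xz},-e_{xy},0,0,0),&&f_4=(0,e_{yz},0,0,-e_{yz}).\end{aligned}\quad (16)$$

Relations (2) give $\Phi'f_k=0$ for each of them. The first three have the form $dx\wedge b$, while $f_1$ and $f_4$ have the form $dz\wedge b$. By (11), both $\sigma(dx)$ and $\sigma(dz)$ are onto. Moreover, $\Phi''(f_1,f)=U(F_*^0,f^1,e_{xz})$ for any $f=(f^0,\dots,f^4)$, so that

$$\Phi''(f_1,f_2)=-dx^2,\qquad \Phi''(f_1,f_3)=-dx\,dz,\qquad \Phi''(f_1,f_4)=-dz^2 .\quad (17)$$

Rotations of $(x,y)$ and boosts of $(z,t)$ fix $F^0_*$ and $\eta$, and preserve the span of $F_*^1,\dots,F_*^4$. By (2), $U(F^0_*,\cdot,\cdot)$ is injective on the second exterior power of this span. Hence they mix these four forms by a constant symplectic matrix, which is a symmetry of (3). We may therefore apply them to (17). The three orbits span subspaces of dimensions 3, 4 and 3, which together fill the space of symmetric tensors. We have shown:

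(∗) *At $F_*$, the tensors $\Phi''(\xi\wedge b,\xi\wedge b')$, with $\xi$ real, $\sigma(\xi)$ onto and $b,b'\in\ker\sigma(\xi)$, span all symmetric tensors.*

### 4.4 Gauge fields with a flat metric.

Let $\mathcal Z$ be the set of formal power series solutions of $\Phi(dA)=\eta$ whose first derivatives are close to fixed values with $dA=F_*$. Since $\sigma(dx)$ is onto, this equation can be solved for the $x$-derivatives of ten of the twenty components of $A$. It is then in Cauchy-Kovalevskaya form. The derivatives of $A$ which are not determined by it and its prolongations are free coordinates on $\mathcal Z$. By section 4.2, the points of finite type form a nonempty open subset of $\mathcal Z$.

Let $\mathcal O$ be the ring of functions analytic in the free first derivatives, on a small ball, and polynomial in the higher ones. It is an integral domain on which the total derivatives $D_\mu$ act. Let $\mathcal K$ be its field of fractions.

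Consider the columns $B$ of twenty differential operators over $\mathcal K$ such that $PB=0$. Their leading symbols lie in $\ker\sigma(\xi)$, which has dimension ten over $\mathcal K(\xi)$. We claim that they span it. Write $B=\sum_{|\alpha|\le k}D^\alpha\circ r_\alpha$. Then $PB=0$ is a $\mathcal K$-linear system of $10\binom{k+5}4$ equations in $20\binom{k+4}4$ unknowns. If the leading symbols spanned at most nine dimensions, they would be determined by nine of their components. The solution space would then have dimension at most $9\binom{k+4}4$, which is impossible for large $k$.

Take two such columns $B,B'$, of orders $k,k'$ and with leading symbols $b,b'$. For an arbitrary function $\varepsilon$, the variation $\delta A=B'\varepsilon$ satisfies $P\delta A=0$. It is thus tangent to $\mathcal Z$, and it acts on $\mathcal K$ as a derivation commuting with the $D_\mu$. Applying it to the identity $B^*P^*=0$ gives, for arbitrary $E$,

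$$B^*(\delta P)^*E=-(\delta B^*)\,P^*E,\qquad (\delta P)a=\Phi''(dB'\varepsilon,da).\quad (18)$$

Both sides of the first equation are linear differential expressions in $\varepsilon$. On the left, the terms of order $k+k'+2$ in $\varepsilon$ have the symbol

$$\pm\,E\cdot\Phi''\big(\xi\wedge b(\xi),\,\xi\wedge b'(\xi)\big),\quad (19)$$

in which $E$ is not differentiated. On the right, every coefficient is a differential operator applied to $\mathcal LE$. Therefore, every coefficient of the polynomial (19) in $\xi$ is a differential operator applied to $\mathcal LE$.

As $B$ and $B'$ vary, these coefficients span all linear forms in $E$ over $\mathcal K$. Otherwise, some nonzero $E\in\mathcal K^{10}$ would annihilate (19) for all $b,b'$ in the kernel of $\sigma$ over $\mathcal K(\xi)$. By Cramer's rule, each kernel vector in (∗) extends to a kernel vector rational in $(F,\xi)$ and finite at the given point. Then (∗) supplies ten linear forms which annihilate $E$ and are independent at $F_*$, hence over $\mathcal K$. This is a contradiction.

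Clearing denominators, we obtain $\Delta_0E=\mathcal N_0\mathcal LE$ on $\mathcal Z$, with coefficients in $\mathcal O$ and $\Delta_0\neq0$. Being analytic, $\Delta_0$ cannot vanish on an open set. So there is a point $\hat A\in\mathcal Z$ of finite type with $\Delta_0\ne0$. Along $\hat A$, the function $\Delta_0$ is an invertible power series. Hence, for $\hat F=d\hat A$, equation (8) has no nonzero formal solution $E$.

### 4.5 Gauge fields with an arbitrary metric.

We now allow arbitrary closed $F$. Coefficients will be rational functions of the jet of $F$ whose denominators do not vanish at $\hat F$. The sign $\equiv$ will denote equality modulo such combinations of $\mathcal LE$ and its derivatives.

At $\hat F$, the $10\times10$ minors of the joint symbol of $\mathcal L$ and the $\mathcal C_Y$ have no common complex zero except $\xi=0$. By the Nullstellensatz and Cramer's rule, the rows of this symbol generate all homogeneous vectors of some degree $r\geq 3$. We can therefore solve the prolonged equations for all derivatives of $E$ of order $r$, by inverting a matrix which is invertible at $\hat F$.

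Let $j$ be the column of the derivatives of $E$ of order less than $r$, including $E$ itself. By induction, there are matrices $T_\alpha$ such that

$$\partial^\alpha E\equiv T_\alpha j\quad\text{for all }\alpha,\quad (20)$$

where $T_\alpha$ is the obvious projection when $|\alpha|<r$. Substituting (20) in $\partial^\beta\mathcal LE$ gives expressions $C_\beta j\equiv0$.

Suppose that a vector $j_0$ is annihilated by all the $C_\beta(\hat F)$. Then the series with derivatives $T_\alpha(\hat F)j_0$ at the origin is a formal solution of (8), so $j_0=0$. Consequently, finitely many rows of the $C_\beta$ form a square matrix which is invertible at $\hat F$. Inverting it gives $j\equiv0$, and in particular $E\equiv0$.

Clearing denominators yields the polynomial identity (9), with

$$\Delta(\hat F)\neq0 .\quad (21)$$

Being polynomial, it holds for all closed $F$. Since $\mathcal L$ is homogeneous in $F$, we may keep one homogeneous component of (9) for which (21) holds.

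## 5 Solutions of the field equations.

### 5.1 Equivalence with the Einstein equations.

If $E=0$, equations (8) hold. Conversely, (8) and (9) give $E=0$ at every regular point, hence everywhere by continuity when these points are dense. This proves (i).

Where $\Delta\ne0$, the adjoint of (9) shows that the differential operator $J=-(\Delta^{-1}\mathcal N)^*$ satisfies

$$PJ=1 .\quad (22)$$

Thus every perturbation of the metric is produced by a perturbation of $A$. Moreover, for arbitrary 1-forms $\varepsilon^I$, the local transformation

$$\delta A=(1-JP)\,\varepsilon\quad (23)$$

leaves the metric unchanged, so it is a gauge symmetry of (5). Every perturbation $a$ with $Pa=0$ has this form, with $\varepsilon=a$. Finally, about a solution the linearized equation is $\mathcal L\,\delta E=0$, which by (9) means $\delta E=0$. This proves (iii). In particular, the five connections carry the two polarizations of the graviton and no photon.

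### 5.2 Every spacetime is obtained locally.

We use the Nash-Gromov implicit function theorem ([16], section 2.3.2; see also [17], Theorem 1 and Corollary 1). Consider a smooth nonlinear differential operator and an open condition on jets of finite order. Suppose that, under this condition, the linearization has a right inverse which is a differential operator with coefficients depending smoothly on a finite jet. Then the image of the smooth sections satisfying the condition is open in the fine $C^\infty$ topology.

By (22), this applies to $A\mapsto\Phi(dA)$ under the condition $\Delta\ne0$. By Borel's lemma, choose a smooth $A_0$ with Taylor series $\hat A$. By (21), $\Delta\neq0$ on a ball around the origin. Besides, $\eta-\Phi(dA_0)$ vanishes to infinite order at the origin.

Let $g$ be any Lorentzian metric, in oriented coordinates with $g(0)=\eta$, and put $\Psi=\sqrt{-g}\,g$. Let $\chi$ be a cutoff function equal to 1 near the origin, and consider

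$$h(x)=\chi(x/\rho)\,[\,\eta-\Phi(dA_0)(x)\,]+\chi(x/\rho)\,[\,\Psi(sx)-\eta\,].\quad (24)$$

The first term tends to zero in every $C^m$ norm as $\rho\to0$. For fixed $\rho$, so does the second as $s\to0$. The supports stay in a fixed compact subset of the ball. For suitable $\rho$ and $s$ there is therefore a smooth $A_1$ with $\Delta\ne0$ and $\Phi(dA_1)=\Phi(dA_0)+h$.

Near the origin, the right-hand side equals $\Psi(sx)$. Hence $A(x)=sA_1(x/s)$ has the metric $g$. It is regular, because $\Delta$ is homogeneous and the components of $dA$ in the chart $x/s$ are $s^2\,dA_1$. This proves (ii).

### 5.3 Static spherically symmetric solution.

Take $(x,y,z,t)=(\vartheta,r,\varphi,t)$ and a function $f(r)\neq0$. The forms

$$\begin{aligned}
F^0&=r^4\sin\vartheta\,d\vartheta\wedge dr+d\varphi\wedge dt, & F^1&=\sin^3\vartheta\,d\vartheta\wedge d\varphi,\\
F^2&=\sin^{-3}\vartheta\,d\vartheta\wedge dt+r^4\,dr\wedge d\varphi, & F^3&=r^{-4}f^{-2}\,dr\wedge d\varphi-\sin\vartheta\,d\vartheta\wedge dt,\\
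F^4&=r^2f\,dr\wedge dt
\end{aligned}\quad (25)$$

are closed, and relations (2) give

$$\Phi=r^2\sin\vartheta\,\big[-f\,dt^2+f^{-1}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)\big].\quad (26)$$

The bracket is thus the metric. For $f=1-2Gm/r-\Lambda r^2/3$, the fields (25) solve (8) in vacuum, away from the axis and the horizons. We do not claim that this particular representative is regular. Regular ones exist locally by (ii).

Let us point out that the hypothesis in (i) cannot be dropped. For the constant fields $F_*$ in vacuum, $E=\tfrac13\Lambda\eta$ is constant, so (8) holds even if $\Lambda\neq0$.

## 6 Conclusion

We have found that gravity can be written exactly in terms of the connections of a compact abelian group. The metric is a gauge invariant composite of five field strengths. On the regular configurations, which locally include every spacetime, the field equations are Einstein's and the degrees of freedom are those of GR. A single U(1) field, as proposed in [1], cannot achieve this, and five is the least number for a metric which is a pointwise function of the field strengths.

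The result has definite limits. The representation of spacetimes is local, and $\Delta$ is shown to exist but is not computed. The action is not quadratic in $F$, and it has the additional gauge symmetry (23). The result is classical, so it implies nothing about renormalizability or the origin of particle masses. If derivatives of the field strengths are allowed in the metric, the least number of U(1) fields is four or five, and we leave open which.

[^1]: The gamma-field of [1] is now the composite $\gamma_\mu=e^a_\mu\gamma_a$, for any tetrad of $g(F)$. With $\nabla$ acting on the vector index only, $R=\tfrac14\mathrm{tr}[(\nabla_\mu\gamma^\mu)^2-\nabla_\mu\gamma^\nu\nabla_\nu\gamma^\mu]$ up to a divergence. So (5) is the gamma-field action, made U(1)⁵ invariant. For spinor matter, the choice of tetrad is a local Lorentz gauge, and $T^{\mu\nu}$ is the symmetric tensor obtained on the matter equations.

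[^2]: This is the generic case. The non-regular jets form a coordinate invariant algebraic subset of positive codimension. By Thom's transversality theorem, the regular points are dense for a residual set of connections.
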